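# Quadratic invariants at every energy. A complete classification in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all smooth plane potentials which have an invariant of at most second degree in the momenta on every energy surface. No relation between the invariants at different energies is assumed, and eight energy values are already enough. Apart from Darboux's four classical cases there are exactly three families, each depending on finitely many constants. They arise from polynomial conformal transformations of degree two, three and four. In every case the conformal Killing tensor can be taken at most linear in the energy, so the system has a strongly conserved quantity of degree at most four. A rational potential which is not of Darboux's type has quadratic invariants at no more than seven energies.

## 1 Introduction

A Hamiltonian system may be integrable on one energy surface and not on its neighbours. Such conditional integrability has long been discussed in connection with the third integral of galactic dynamics (Hall [1]; see the review by Hietarinta [2]). For invariants quadratic in the momenta two extreme situations are well understood. If one quadratic function is conserved at all energies, the potential separates in elliptic, polar, parabolic or Cartesian coordinates (Darboux [3], and [2]). If conservation is required at one energy only, any conformal coordinate system can occur.

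Rosquist and Pucacco [4] described both situations by one integrability condition, which contains a holomorphic function $S(z)$. They recovered Darboux's cases by requiring the same $S$ to work at all energies. They also asked whether there are further potentials, for which the condition is solved by a family $S(z,E)$ varying with the energy.

Examples have since been found. Karlovini and Rosquist [5] obtained a cubic invariant from an energy dependent linear one. Karlovini, Pucacco, Rosquist and Samuelsson [6] derived the equations for quartic invariants and solved them in special cases. Closest to the present work, Pucacco and Rosquist [7] constructed and listed potentials whose separating coordinates depend on the energy. To our knowledge there has been no complete classification, and no bound on how complicated the energy dependence can be.

The aim of this paper is to supply both. We prove that *a smooth potential with a quadratic invariant at eight different energies is, near each point of a dense open set, either one of Darboux's potentials or one of those in Table 1.* The precise statement closes section 6. The entries of the table are related to classical separable systems by coupling constant metamorphosis [8]. We claim no priority for individual entries and have not matched them one by one with the list in [7]. The new result is that nothing else exists.

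The proof starts from a functional equation, obtained by differentiating the separated form of the Jacobi metric with respect to the energy. Its solutions extend meromorphically to the whole complex plane. The use of such extensions goes back to Koenigs' work on surfaces with several quadratic integrals [9], and a related equation occurs for systems of Calogero type [10]. Comparing the extensions at different energies then reduces the problem to one about polynomials.

## 2 Quadratic invariants in the Jacobi geometry

Let $V$ be a smooth real function on a simply connected plane domain $\Omega$. With $z=x+iy$ the Hamiltonian is $H=2p_zp_{\bar z}+V$. The orbits of energy $E$ are geodesics of the Jacobi metric $2G\,dz\,d\bar z$, where $G=E-V$. We recall from [4] that the second rank Killing tensors of this metric correspond to the fixed energy invariants
$$
I=S\,p_z^2+\bar S\,p_{\bar z}^2+\tfrac12K,\qquad K_{\bar z}=-2SG_z-S'G, \tag{1}
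$$
with $S(z)$ holomorphic and $K$ real. The function $K$ exists precisely if
$$
L[S]\,G:=(D[S]-\bar D[S])\,G=0,\qquad D[S]=2S\partial_z^2+3S'\partial_z+S'', \tag{2}
$$
where $\bar D[S]$ is the conjugate operator. Linear invariants are included by squaring.

We call a real number $E$ an *admissible energy* if (2) has a holomorphic solution $S\not\equiv0$ on $\Omega$. We call $V$ a *Darboux potential* if $L[S]1=L[S]V=0$ for some $S\not\equiv0$. Since $L[S]1=2i\,\Im S''$, these are the four classical cases.

The identity
$$
D[S]\,\partial_z=2\,\partial_z\,\Delta[S],\qquad \Delta[S]=S\partial_z^2+\tfrac12S'\partial_z=(\sqrt S\,\partial_z)^2 \tag{3}
$$
shows that (2) is conformally covariant. If $z=F(\zeta)$ and $h=F'$, the condition becomes
$$
L[R]\,(E|h|^2-W)=0,\qquad R=S/h^2,\qquad W=|h|^2V, \tag{4}
$$
with derivatives now taken in $\zeta$.

## 3 From eight energies to all energies

Suppose that $V$ is not constant and has eight admissible energies. Since $L[S]1$ is harmonic, every solution of (2), at any energy, lies in the real vector space $\mathcal N$ of holomorphic functions satisfying
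$$
\partial_z\partial_{\bar z}L[S]V=2i\,\Im\{V_{\bar z}S'''+4V_{z\bar z}S''+5V_{zz\bar z}S'+2V_{zzz\bar z}S\}=0. \tag{5}
$$
Where $V_{\bar z}\neq0$, the $z$-derivative of (5) expresses $S''''$ linearly through $S,\dots,S'''$ and their conjugates. Hence $S$ is determined by these four complex numbers at one point. They obey the real relation (5), so $\dim\mathcal N\le7$.

The map $S\mapsto E\,L[S]1-L[S]V$ on $\mathcal N$ is therefore given by a matrix which is affine in $E$ and has at most seven columns. Its minors of order $\dim\mathcal N$ have degree at most seven and vanish at eight points, so they vanish identically. The matrix thus has a null vector polynomial in $E$,
$$
S(z,E)=S_0E^n+S_1E^{n-1}+\dots+S_n,\qquad S_0\not\equiv0 .
$$
Writing $L_k=L[S_k]$ and $S_k=0$ for $k>n$, condition (2) becomes
$$
L_01=0,\qquad L_kV=L_{k+1}1\quad(k\ge0). \tag{6}
$$

From now on we work in a disc on no open part of which $V$ is a Darboux potential. It suffices to find $V$ on some smaller disc, so we shrink the disc freely.

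By (6), $S_1$ is not a real multiple of $S_0$, and we may assume $\Im(S_1\bar S_0)\ne0$. The equations with $k=0,1$ can then be solved for $V_{zz}$ and $V_{\bar z\bar z}$. Thus $(V,V_z,V_{\bar z},V_{z\bar z})$ satisfies a closed first order system with analytic coefficients, and $V$ is real analytic.

We replace $\bar z$ by an independent complex variable $w$, and $\bar\zeta$ by $\omega$. We write $\bar f(w)=\overline{f(\bar w)}$ and $\bar S=\sum\bar S_k(w)E^{n-k}$. Equation (2) then holds for complex $E$ as well.

One fact will be used repeatedly:

**(A)** *The ratios $S_k/S_0$ are not all constant. Equivalently, $S_z/S$ depends on $E$.*

Suppose they were. In a coordinate with $R_0=1$ the operators $L_k$ then have constant coefficients and commute. Put $U=|h|^2$. From $L_0U=0$ we see that $h''/h$ is constant, so $L_1U$ is a constant multiple of $U$. On the other hand,
$$
L_1^2U=L_1L_0W=L_0L_1W=L_0L_2U=L_2L_0U=0 .
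$$
Hence $L_0W=L_1U=0$, and $V$ would be a Darboux potential.

## 4 Energy dependent separating coordinates

In this section and the next we establish the following reduction.

**(B)** *There is a holomorphic coordinate $\zeta$ in which $z=F(\zeta)$ is a polynomial, all $R_k=S_k/h^2$ are polynomials of degree at most two, and $W$ is rational in $(\zeta,\omega)$.*

For the last property it is enough to show that $W$ is rational in one variable for each value of the other in an open set. Reality gives the same with the variables exchanged, and a separately rational holomorphic function is rational by Hurwitz's theorem [11].

### 4.1 The functional equation

Near a point where $S\bar S\neq0$ put
$$
\xi=\int_{z_0}^z\frac{dz}{\sqrt S},\qquad \eta=\int_{w_0}^w\frac{dw}{\sqrt{\bar S}},\qquad t=\xi+\eta,\qquad s=\xi-\eta .
$$
In these coordinates (2) is the wave equation, so
$$
(E-V)\,dz\,dw=\tilde G\,d\xi\,d\eta,\qquad \tilde G=A(t,E)+B(s,E). \tag{7}
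$$
Let a dot denote the partial derivative in $E$. Regard $\phi=\partial_E\xi(z,E)$ as a function of $\xi$, and $\psi=\partial_E\eta(w,E)$ as a function of $\eta$. Then $\phi'=-\sigma/2$ and $\psi'=-\bar\sigma/2$, where $\sigma=\dot S/S$. Differentiating (7) at fixed $z,w$ gives
$$
z'(\xi)\,w'(\eta)=(\phi'+\psi')(A+B)+(\phi+\psi)A'+(\phi-\psi)B'+\dot A+\dot B. \tag{8}
$$

Put $\delta=\sigma-\bar\sigma$ and $\Theta=\delta\,\delta_{ts}-\delta_t\delta_s$. The Wronskian in $s$ of $1,\ \phi+\psi,\ \phi'+\psi'$ equals $\Theta/8$. So does the Wronskian in $t$ of $1,\ \phi-\psi,\ \phi'+\psi'$. With $\Delta=\Delta[S]=\partial_\xi^2$ we have
$$
4\Theta=\delta\,(\Delta\sigma+\bar\Delta\bar\sigma)-S\sigma_z^2+\bar S\bar\sigma_w^2 ,
$$
which is rational in $E$. We distinguish two cases according to whether $\Theta$ vanishes identically in $(z,w,E)$.

### 4.2 The degenerate subcase

Let $\Theta\equiv0$. By (A) the polynomial $S(z,\cdot)$ has a root which varies with $z$. So for $E$ in a small open set of complex values, $S(\cdot,E)$ has a moving zero $z_1(E)$ of constant order $m$, at which $\sigma$ has a simple pole. We may assume $\bar S(\cdot,E)\not\equiv0$ for these values.

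Since $\Theta=0$, the function $\delta$ is a product of a function of $t$ and a function of $s$. It also satisfies $\delta_{tt}=\delta_{ss}$. Therefore $4\delta_{tt}=\lambda(E)\delta$, that is,
$$
\Delta\sigma-\lambda\sigma=\bar\Delta\bar\sigma-\lambda\bar\sigma=\text{const}. \tag{9}
$$
Thus $\phi$ and $\psi$ are exponential polynomials. The right side of (8) is then annihilated by $P(\partial_s)P(\partial_t)$ for some nonzero polynomial $P$. The highest power of $\partial_\xi$ in this operator has a nonzero constant coefficient. Applying the operator to the left side and fixing $\eta$, we get a nontrivial linear equation with constant coefficients for $z'(\xi)$. Hence the functions $\Delta^jz$ span a finite-dimensional space.

Near the zero we have, with $C\ne0$,
$$
\Delta(z-z_1)^j=C\,j\,(j-1+m/2)\,(z-z_1)^{j+m-2}+\cdots .
$$
If $m=1$, then $\Delta\sigma$ has a double pole, contrary to (9). If $m\ge3$, the functions $\Delta^j(z-z_1)$ vanish to strictly increasing orders and are independent. So $m=2$.

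There is then a coordinate $\rho(z,E)$, holomorphic in both variables, with $\sqrt S\,\partial_z=k(E)\rho\,\partial_\rho$. Since $\Delta\rho^j=k^2j^2\rho^j$, the function $z$ is a polynomial in $\rho$. Its degree is bounded, because the coefficients are holomorphic in $E$ and some degree occurs for uncountably many $E$.

Equation (9) gives $\lambda=k^2$ and shows that $\sigma$ is a combination of $\rho^{-1},1,\rho$. From $\sqrt S=k\rho/\rho_z$ we have
$$
\tfrac12\sigma=\dot k/k+\dot\rho/\rho-d\dot\rho/d\rho ,
$$
so $\dot\rho=r_0+r_1\rho+r_2\rho^2$. Now differentiate $z=\sum c_j(E)\rho^j$ with respect to $E$ at fixed $z$. The highest power of $\rho$ gives $r_2=0$. All the coordinates $\rho(\cdot,E)$ are therefore affine functions of one of them, which we call $\zeta$.

It follows that $z$ is a polynomial in $\zeta$ and that $R=a(E)(\zeta-c(E))^2$, with $a=\lambda$ and $c$ nonconstant. This form persists for all $E$, since $R$ is polynomial in $E$. Inserting its conjugate into (9) gives $\bar a=\lambda=a$. On the line $\zeta=c(E)$, equation (4) now reads
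$$
[(\omega-\bar c)\partial_\omega+1]^2\,(Eh\bar h-W)=Eh\bar h-W .
$$
Its solutions are spanned by $1$ and $(\omega-\bar c)^{-2}$. So $W(\zeta,\cdot)$ is rational for an open set of $\zeta$, and (B) holds.

## 5 Reduction to polynomial conformal transformations

We now assume $\Theta\not\equiv0$ and take $w_0=\bar z_0$. Call a real energy *regular* if $S(z_0,E)\neq0$ and $\Theta(\cdot,\cdot,E)\not\equiv0$. All but finitely many real energies are regular.

### 5.1 Meromorphic continuation

Fix a regular energy. For fixed $t$, equation (8) is linear in $A,A',\dot A$, and the Wronskian of their coefficients is $\Theta/8$. We can therefore choose three arbitrarily small values $s_j$ for which the determinant of the resulting system is not identically zero. Cramer's rule gives
$$
A(t)=M_0(t)+\sum_{j=1}^3M_j(t)\;z'\!\Big(\frac{t+s_j}2\Big)\,w'\!\Big(\frac{t-s_j}2\Big). \tag{10}
$$
Here the $M_j$ are rational expressions, with constant coefficients, in the values of $\phi,\phi'$ at $(t+s_i)/2$ and of $\psi,\psi'$ at $(t-s_i)/2$. There is a formula of the same kind for $\dot A$. Exchanging the roles of $t$ and $s$ gives such formulas for $B$ and $\dot B$.

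We claim that *$A$, $B$, $z'(\xi)$ and all $S_k(z(\xi))$ extend meromorphically to $\mathbb C$.*

Suppose first that $1,V,V_z,V_{zz}$ are linearly independent functions of $w$ for generic $z$. Let $\phi,z'$, and hence their conjugates $\psi,w'$, be meromorphic in the disc of radius $r$ about the origin. By (10), $A,\dot A,B,\dot B$ are meromorphic in the disc of radius $2r-\varepsilon$, with $\varepsilon$ as small as we please. Now write (8) as
$$
\phi'\,\tilde G+\phi\,\tilde G_\xi-z'\,w'=-(\psi\tilde G)_\eta-\dot A-\dot B .
$$
The functions $\tilde G,\tilde G_\xi,w'$ of $\eta$ are independent, because $1,V,V_z$ are. Using three small values of $\eta$ we solve for $\phi$ and $z'$, and find them meromorphic in the disc of radius $2r-2\varepsilon$. Iteration extends all these functions to $\mathbb C$, and (7) extends $V$ to $\mathbb C^2$. Finally, (6) reads
$$
2S_kV_{zz}+3S_k'V_z+S_k''V-S_{k+1}''=\bar D[S_k]V-\bar S_{k+1}'' .
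$$
Evaluating this at four values of $w$ near $w_0$ and solving shows that $S_k$ is meromorphic in $\xi$.

Suppose instead that $1,V,V_z,V_{zz}$ are dependent. All the functions $V(\cdot,w)$ then satisfy one linear differential equation. Together with $1$ they span a finite-dimensional space $\mathcal I$. In a basis $f_1=1,f_2,\dots$ of $\mathcal I$ we have $V=\sum v_{ij}f_i(z)\bar f_j(w)$ with $v$ Hermitian.

The matrix $Ee_1e_1^*-v$ of $G$ is singular for at most one real $E$. Indeed, null vectors $X,Y$ at two different energies satisfy $X_1\bar Y_1=0$. A null vector with vanishing first component is orthogonal to $e_1$ and to the range of $v$, and these span the whole space.

So for generic $E$ the functions $G(\cdot,w)$ span $\mathcal I$, and (2) shows that every $D[S_k]$ preserves $\mathcal I$. By (3), every $\Delta[S_k]$ preserves the space $\mathcal J$ of primitives of elements of $\mathcal I$. In particular $\partial_\xi^2$ preserves $\mathcal J$, so its elements, among them $z$, are entire in $\xi$. Hence $\tilde G$, $A$ and $B$ are entire. Taking $f\in\mathcal J$ with $f_{zz}\not\equiv0$, we have
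$$
S_k=\big(\Delta[S_k]f-f_z\,\Delta[S_k]z\big)/f_{zz},
$$
which is meromorphic in $\xi$. This proves the claim.

### 5.2 A coordinate common to all energies

Let $\mathcal K$ be the field of germs at $z_0$ generated by the $S_k$, the functions $\partial_w^jV(z,w_0)$, and all their $z$-derivatives. It does not depend on $E$, and by (A) it contains a nonconstant function $f$. For each regular $E$ its elements extend meromorphically to the $\xi$-plane.

Let $\Gamma_E$ be the discrete group of maps $\xi\mapsto\pm\xi+\text{const}$ which preserve all these functions, and put $X_E=\mathbb C/\Gamma_E$. Either $X_E$ is a torus or, after a translation of $\xi$, it has one of the global coordinates
$$
\zeta_E=\xi,\qquad e^{k\xi},\qquad \xi^2,\qquad \cosh k\xi,\qquad \wp(\xi).
$$
In these five cases $(d\zeta_E/d\xi)^2$ is a polynomial in $\zeta_E$ of degree $d\le4$. The surface $X_E$ is the Riemann sphere with the multiple zeros of this polynomial removed, where $\infty$ counts as a zero of order $4-d$.

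A local biholomorphism of $X_E$ which preserves all of $\mathcal K$ is the identity. Indeed, it preserves $d\xi^2=df^2/(Sf_z^2)$, so it lifts to an element of $\Gamma_E$.

Take two regular energies. The pairs in $X_E\times X_{E'}$ at which all functions of $\mathcal K$ agree form a proper analytic subset. It contains the germ of a curve parametrized by $z$ near $z_0$. Let $C$ be the irreducible component containing this germ.

Both projections of the normalization of $C$ are open maps, and both are injective. Otherwise two sheets over a generic point of one factor would define a nontrivial local biholomorphism of the other factor preserving $\mathcal K$. So $C$ is the graph of a biholomorphism between open subsets of $X_E$ and $X_{E'}$.

Since this graph is closed, gluing along it gives a Hausdorff Riemann surface $X=X_E\cup X_{E'}$. There is a nonconstant holomorphic map $\mathbb C\to X$. By uniformization, $X$ is a torus or a sphere with at most two punctures.

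If $X$ is a torus, both maps from $\mathbb C$ are onto, so $X_E=X_{E'}=X$ and $d\xi_{E'}/d\xi_E$ is constant. Since $X_E$ is then compact, the same follows for every regular $E'$, contrary to (A). So $X$ lies in the sphere. An injective holomorphic map from a finitely punctured sphere into the sphere is a Möbius map. Hence all $\zeta_E$ are Möbius functions of one coordinate $\zeta$, and in this coordinate all $R_k$ are polynomials of degree at most four.

Consider a point of the $\zeta$-sphere which is not a multiple zero of all the $R_k$. It belongs to $X_E$ for all but finitely many regular $E$. The form $dz=df/f_z$ is meromorphic on $X_E$. The function $V$ is meromorphic on the product of $X_E$ with its conjugate, since its Taylor coefficients in $w$ lie in $\mathcal K$ and $V$ is real.

By (7), the form $(E-V)\,dz\,dw$ has no pole along a line $\xi=\text{const}$, and hence none along a line $\zeta=\text{const}$. Subtracting these forms at two energies shows that $dz$ is holomorphic at our point.

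The sphere carries no nonzero holomorphic 1-form, so the $R_k$ must have a common multiple zero. We place it at $\infty$, which makes every $R_k$ of degree at most two. By (A) there is no second such point. Therefore $F$ is entire and $W$ is meromorphic on $\mathbb C^2$.

### 5.3 Exclusion of transcendental solutions

Fix a regular $E$ for which $R(\cdot,E)$ has its generic degree and $R/R_0$ is not constant. By (A) this degree is one or two. Since $\zeta_{\xi\xi}=R_\zeta/2$ is a linear equation, $\zeta(\xi,E)$ and its $E$-derivative are exponential polynomials in $\xi$. They are polynomials if the degree is one. Moreover $\phi=-\dot\zeta/\zeta_\xi$.

By (6), $S_0''$ is constant, so $\Delta[S_0]z=\lambda z+\mu$ with constants $\lambda,\mu$. Equivalently $D[R_0]h=2\lambda h$. If $R_0$ has degree two, this equation has a regular singularity at $\infty$, and the entire function $h$ is a polynomial. If $\deg R_0\le1$ and $\lambda=0$, direct integration gives the same conclusion. The remaining possibility is
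$$
z=c_0+c_+e^{\theta}+c_-e^{-\theta},\qquad \theta=\sqrt\lambda\int\frac{d\zeta}{\sqrt{R_0}}, \tag{11}
$$
where $\theta$ is algebraic in $\zeta$ and is not an affine function of $\xi$. We show that this cannot occur.

Let $\mathcal F$ be the field of meromorphic germs which are algebraic over the exponential polynomials in $(\xi,\eta)$. We use Ax's theorem [12]: if holomorphic germs $y_1,\dots,y_m$ are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(y_j,e^{y_j})$ has transcendence degree at least $m$ plus the rank of their Jacobian matrix.

This implies that $\varphi$ is affine whenever $\varphi$ and $e^\varphi$ both lie in $\mathcal F$. Otherwise, apply the theorem to $\varphi$ and to a $\mathbb Q$-basis $\ell_1,\dots,\ell_m$ of the linear forms involved, including $\xi$ and $\eta$. The transcendence degree would be at least $m+3$, whereas it is at most $m+2$.

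Consequently, exponentials of elements of $\mathcal F$ which are distinct modulo affine functions are linearly independent over $\mathcal F$. To see this, divide a shortest relation by its first term and differentiate. The ratios of its terms must be constant, so some $e^{\varphi_i-\varphi_j}$ lies in $\mathcal F$.

If (11) held, the left side of (8) would be a nonzero $\mathcal F$-combination of the functions $\exp(\pm\theta(\xi)\pm\bar\theta(\eta))$. By (10), the right side would be an $\mathcal F$-combination of exponentials whose exponents lie in $\mathcal F$ and depend on $t$ alone or on $s$ alone.

The four exponents on the left are distinct modulo affine functions. None of them is congruent to a function of $t$ or of $s$: applying $\partial_\xi\partial_\eta$ would make that function affine, and then $\theta$ too. This contradicts the independence. So $F$ is a polynomial.

Formula (10) now shows that, for fixed $\eta$, $V$ is a quotient of exponential polynomials in $\xi$. It is rational in $\xi$ if $\deg R=1$. Suppose $V(\cdot,\omega)$ were transcendental in $\zeta$. It would take some finite value at infinitely many points, which is impossible if $\deg R=1$.

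If $\deg R=2$, the function $\zeta(\xi)$ is periodic and omits at most one value. The number of corresponding points in $|\xi|<r$ would then not be $O(r)$, whereas a nonzero exponential polynomial has $O(r)$ zeros there. Hence $V(\cdot,\omega)$ is rational, and (B) is proved.

## 6 The three families of potentials

We use the coordinate $\zeta=u+iv$ of (B) and take $E$ real and generic. We scale $\zeta$ so that $h$ is monic. We may still translate $\zeta$, and rotate it if we rotate $z$ accordingly. Let $a(E)$ be the coefficient of $\zeta^2$ in $R$. Then
$$
D[R]\,\zeta^{m-1}=2am^2\zeta^{m-1}+\text{lower powers}. \tag{12}
$$

Expand $Eh\bar h-W$ at $\zeta=\infty$, and expand its leading coefficient at $\omega=\infty$. The leading term is a multiple of $\zeta^{m-1}\omega^{l-1}$ with $m\ge1$. Equation (4) gives $am^2=\bar al^2$, so $a$ is real. It follows that $h$ is not constant, since otherwise $L_0W=L_1|h|^2=0$.

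### 6.1 Singularities of the potential

Suppose $W$ has a pole of order $j$ along a line $\zeta=\zeta_0$. The two most singular terms in (4) give $R(\zeta_0)=0$ and $j(2j-1)R'(\zeta_0)=0$. Then $R=a(\zeta-\zeta_0)^2$, contrary to (A). Lines $\omega=\omega_0$ are excluded by reality.

On any other polar curve $\omega(\zeta)$, the most singular term gives $R(\zeta)\,\omega'^2=\bar R(\omega)$. Differentiating twice and using $a=\bar a$, we obtain $3R'\omega''+2R\omega'''=0$. By (A) this forces $\omega''=0$. The curve is thus a line $\ell:=\omega-\mu\zeta-\nu=0$, with
$$
\bar R(\mu\zeta+\nu)=\mu^2R(\zeta). \tag{13}
$$
If $W=C(\zeta)\ell^{-j}+\cdots$, the coefficient of $\ell^{-j-1}$ in (4) gives
$$
(j-2)R'C=2RC' .
$$
By (A) again, $j=2$ and $C$ is constant. Conversely, (13) implies $L[R]\ell^{-2}=0$ by direct substitution. We may therefore subtract this term, and the same argument shows that no pole remains on the line. So
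$$
W=W_0+\sum C_i\,\ell_i^{-2},
$$
where $W_0$ is a real polynomial and every line obeys (13). The polynomial $G_0=E|h|^2-W_0$ satisfies $L[R]G_0=0$.

### 6.2 The parabolic case

Let $a\equiv0$. By (A), $R=\beta(\zeta-c)$ with $\beta(E)\neq0$.

The equation $L_0|h|^2=0$ says that $h$ is an eigenfunction of $D[R_0]$. This operator lowers degrees, so $D[R_0]h=0$. As $h$ is not constant, $R_0$ must be constant and $h$ linear. We take $h=\zeta$.

Since $D[\beta\zeta]\zeta^i=\beta\, i(2i+1)\zeta^{i-1}$, the homogeneous polynomials of degree $N$ annihilated by $L[\beta\zeta]$ are the multiples of
$$
Q_N=\sum_{i+j=N}\frac{(\zeta/\beta)^i(\omega/\bar\beta)^j}{(2i+1)!\,(2j+1)!}.
$$
These are the potentials of Ramani, Dorizzi and Grammaticos [13]. For real $\beta$ they are even in $v$, with $Q_2\propto4u^2+v^2$ and $Q_3\propto2u^3+uv^2$. We also have
$$
L[\gamma]Q_N\neq0\qquad\text{for } N\ge3\text{ and constant }\gamma\ne0. \tag{14}
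$$
Indeed, the ratio of the coefficients of $\zeta^i\omega^j$ in $\partial_\zeta^2Q_N$ and $\partial_\omega^2Q_N$ is proportional to $(2j+3)(2j+5)/[(2i+3)(2i+5)]$, which is not constant on $i+j=N-2$.

The polynomial $G_0$ is a combination of the $Q_j$ centred at $c$. Let $N\ge2$ be its total degree. We cannot have $N=2$, because the quadratic part of $G_0$ is nearly isotropic for large $E$. We cannot have $N\ge4$ either. In that case $L_0W_0=L_1|\zeta|^2$, which has degree at most one, would force $L_0Q_N=0$, contrary to (14).

So $N=3$. The cubic part is independent of $E$ and fixes $\beta/\bar\beta$, so a rotation makes $\beta$ real for all $E$. With $c_2=\Im c$ we then have
$$
G_0=(v-c_2)^2(b-a_1u)+\text{a cubic in }u,
$$
where $a_1\ne0$ and $b-E$ are constant. The coefficients $2a_1c_2$ of $uv$ and $-2bc_2$ of $v$ must be independent of $E$. Hence $c_2=0$, and (13) allows only the polar line $v=0$. Adding a constant to $V$ removes the $v^2$ term of $W$. This gives case (i) of Table 1.

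### 6.3 The elliptic case

Let $R=a[(\zeta-c)^2-f]$ with $a\not\equiv0$. By (12), $D[R]$ has simple real spectrum on polynomials. Its monic eigenfunctions are the rescaled Chebyshev polynomials of the second kind,
$$
P_j=\sum_i\binom{j-i}{i}\Big(-\frac f4\Big)^i(\zeta-c)^{j-2i}.
$$
The polynomial solutions of $L[R]G_0=0$ are therefore exactly the sums
$$
G_0=\sum_{j=0}^Nb_j\,|P_j|^2 . \tag{15}
$$
Take $b_N\neq0$, so that $N\ge\deg h$. The coefficient of $\omega^N$ in $G_0$ is $b_NP_N$. If $N>\deg h$, this coefficient is independent of $E$. Since then $N\ge2$, it determines $c$ and $f$, contrary to (A).

So $N=\deg h$. After adding a constant to $V$ we have $b_N=E$ and
$$
P_N=h+\epsilon g,\qquad \epsilon=1/E,
$$
with a fixed polynomial $g$ of degree less than $N$. In particular $c$ is affine in $\epsilon$. Subtracting the top term of (15) leaves
$$
-W_0-2\Re(g\bar h)-\epsilon|g|^2=\sum_{j<N}b_j|P_j|^2 . \tag{16}
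$$
Condition (13) becomes $\bar c=\mu c+\nu$ and $\bar f=\mu^2f$.

Suppose $N=1$, and take $h=\zeta$. If there is at most one polar line, any such line is real, and a suitable constant $R$ annihilates both $W$ and $|h|^2$. If there are two or more, they all pass through $(c,\bar c)$. Then $c$ is constant, hence zero, and $R=\zeta^2$ annihilates both. Either way $V$ is a Darboux potential. So $N\ge2$.

Suppose $c$ is not constant. Then $\deg g=N-1$, and (16) shows that $b_{N-1}$ is a nonconstant affine function of $\epsilon$. The coefficient $-(N-1)\,c\,b_{N-1}$ of $\zeta^{N-2}\omega^{N-1}$ in (16) is then quadratic in $\epsilon$, which is impossible.

We may thus put $c=0$. Now $f$ is affine in $\epsilon$, and nonconstant by (A). If $N\ge4$, the coefficient of $\zeta^{N-4}$ in $P_N$ is a nonzero multiple of $f^2$ and is not affine. Two possibilities remain, with complex constants $\kappa$ and $q\neq0$:
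$$
\begin{aligned}
N=2:&\quad h=\zeta^2-\kappa, && g=-q, && f=4(\kappa+q/E),\\
N=3:&\quad h=\zeta^3-\kappa\zeta, && g=-q\zeta, && f=2(\kappa+q/E).
\end{aligned}
$$
For $N=3$ the coefficient of $\omega^2$ in (16) is independent of $E$ and equals $b_2(\zeta^2-f/4)$, so $b_2=0$. In both cases (16) gives $W_0=-2\Re(g\bar h)$ plus a combination of $|\zeta|^2$ and $1$.

If there is a polar line, then $\nu=0$ and $\mu^2=\bar f/f$. A rotation makes $\kappa$ and $q$ real, and the possible lines are $u=0$ and $v=0$. This gives cases (ii) and (iii).

**Table 1.** The potentials $V=W/|F'|^2$, where $z=F(\zeta)$ and $\zeta=u+iv$. The conformal Killing tensor is $S=F'^2R$. The $a_i$ are real, with $a_1\ne0$ in (i). In (ii) and (iii), $\kappa$ and $q\neq0$ are complex, and $a_3=a_4=0$ unless $\kappa$ and $q$ are both real.

| case | $F$ | $W$ | $R$ |
|---|---|---|---|
| (i) | $\frac12\zeta^2$ | $a_1(2u^3+uv^2)+a_2u^2+a_3u+a_4+a_5v^{-2}$ | $3E+2a_1\zeta+a_2$ |
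| (ii) | $\frac13\zeta^3-\kappa\zeta$ | $2\Re(\bar q\zeta^2)+a_1\zeta\bar\zeta+a_2+a_3u^{-2}+a_4v^{-2}$ | $E(\zeta^2-4\kappa)-4q$ |
| (iii) | $\frac14\zeta^4-\frac12\kappa\zeta^2$ | $2\zeta\bar\zeta\,\Re(\bar q\zeta^2)+a_1\zeta\bar\zeta+a_2+a_3u^{-2}+a_4v^{-2}$ | $E(\zeta^2-2\kappa)-2q$ |

### 6.4 The converse and the overlap with Darboux's cases

Every entry of the table satisfies (4). In cases (ii) and (iii), $G_0$ has the form (15) and the polar lines obey (13). In case (i) we use
$$
L[1]=-2i\,\partial_u\partial_v,\qquad L[\zeta]=i\,[v(\partial_u^2-\partial_v^2)-2u\,\partial_u\partial_v-3\partial_v].
$$
These operators send $E|\zeta|^2-W$ to $4ia_1v$ and $-2i(3E+a_2)v$ respectively, and (4) follows.

Case (iii) with $a_2=0$ and $a_3=a_4$ is a Darboux potential, since it separates at all energies in the real and imaginary parts of $\zeta^2$. For every other entry, inspection shows that
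$$
W(\zeta_0,\cdot)\not\equiv0\quad\text{at each zero }\zeta_0\text{ of }h. \tag{17}
$$

Suppose such an entry were a Darboux potential, with $S$ quadratic in $z$. Then $\hat R=S/h^2$ is rational and $O(\zeta^2)$ at infinity. At a pole of $\hat R$, the term $\hat R''W$ in $L[\hat R]W$ could not cancel, by (17). So $\hat R$ is a polynomial of degree at most two, and $h$ is an eigenfunction of $D[\hat R]$ with real eigenvalue.

In cases (ii) and (iii) this makes $\hat R$ a real multiple of $R_0$, whereas $L_0W=L_1|h|^2\ne0$. In case (i) it gives $\hat R=\alpha\zeta^2+\gamma$ with $\alpha$ real. The cubic terms of $L[\hat R]W$ force $\alpha=0$, and (14) then forces $\gamma=0$. So there is no further overlap, and the classification is complete.

**Theorem.** *Let $V$ be a smooth real potential on a simply connected plane domain, with at least eight admissible energies. Then each point of a dense open subset has a neighbourhood on which $V$ is either a Darboux potential or, up to a Euclidean motion and an additive constant, an entry of Table 1.*

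*Conversely, every energy is admissible for every entry of the table. The only entries which are Darboux potentials are those of case (iii) with $a_2=0$ and $a_3=a_4$.*

## 7 Applications and examples

### 7.1 The invariant at arbitrary energy

For the entries of Table 1, $S$ is linear in $E$, so the function $K$ in (1) can be taken quadratic in $E$. Replacing $E$ by $H$ gives a strong invariant of degree four. It is independent of $H$, since it is not constant on the circles of momenta with given position and energy. Thus *quadratic invariants at eight energies imply, locally, a strong invariant of degree at most four.*

As an illustration, case (ii) with $\kappa=0$ contains
$$
V=z^{-2/3}+\bar z^{-2/3}+b\,|z|^{-4/3},\qquad S=Ez^2-4z^{4/3}.
$$
Integrating (1) gives
$$
I=2\Re\{(Hz^2-4z^{4/3})p_z^2\}-H^2|z|^2+6H\,\Re(z^{1/3}\bar z)+(bH-8)|z|^{2/3}.
$$

The function $W-E|h|^2$ is a familiar potential in each case. In (i) it is the separable Hénon–Heiles potential, and in (ii) the Garnier potential. In (iii), after passing to the variable $\zeta^2$, it describes a Kepler centre together with a displaced isotropic oscillator. In each case singular terms may be added. The energy plays the part of a coupling constant which moves the foci of the separating coordinates.

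### 7.2 Rational potentials

Let $\zeta_0$ be a zero of $h$ of order $r$, for an entry of Table 1 which is not a Darboux potential. By (17), $V$ has a pole of order exactly $r$ along $\zeta=\zeta_0$. But $z-F(\zeta_0)$ vanishes there to order $r+1$, so $V$ is not rational in $(z,\bar z)$.

Hence *a potential rational in $x,y$ which is not a Darboux potential has at most seven admissible energies on any given domain.* In particular, regular motion throughout an energy interval in a nonseparable polynomial model can never be due to an energy dependent quadratic invariant.

### 7.3 Two energies are not sufficient

Take $z=\zeta^3/3$ and $W=4u|\zeta|^2-8u$. For $E\ne0$,
$$
E|h|^2-W=E\,\Big|\zeta^2-\frac{2\zeta}E\Big|^2-\frac4E\,|\zeta-E|^2+4E .
$$
This Hermitian form has rank three, so any solution $R$ of (4) must make $D[R]$ preserve the quadratic polynomials. Applying $D[R]$ to $1$ and $\zeta^2$ shows that $R$ is a polynomial of degree at most two. The leading term $|\zeta|^4$ requires $a$ to be real and nonzero.

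By (15), a solution exists precisely if $P_2=\zeta^2-2\zeta/E$ and $P_1=\zeta-E$ have the same centre $c$. This means $1/E=E$. The nonzero admissible energies are thus exactly $E=\pm1$.

## 8 Concluding remarks

The question raised in [4] about energy dependent solutions of the integrability condition now has a complete local answer in the Euclidean plane. Darboux's four cases each contain two arbitrary functions. Energy dependence adds three families containing only constants, and each of their new members has a branch point in the physical plane.

We do not claim that the number eight is optimal. By section 7.3, the smallest number of energies for which the theorem holds lies between three and eight. The proof also uses the flatness and definiteness of the kinetic metric. The corresponding classifications on curved surfaces, on the Minkowski plane, and for invariants of higher degree are not addressed here.
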